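# Listing Minimal Vertex Connectivity Augmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal solutions of an undirected network design problem can be listed in incremental polynomial time if the demands ask for edge-disjoint paths, or if all pairs of vertices ask for the same vertex connectivity. These results leave out vertex-connectivity demands between arbitrary pairs. We resolve this case for augmentation by one. The input is a $k$-connected graph, a set of candidate links and a set of demand pairs, and the task is to list all minimal sets of links that make every demand pair $(k+1)$-connected.

We give an incremental polynomial-time algorithm for every fixed $k$. It combines a hitting set problem of bounded VC-dimension with path listing at the cuts that leave three or more components.

We also show that when $k$ is part of the input, there is no output-polynomial algorithm unless $\mathrm P=\mathrm{NP}$. Under the Exponential Time Hypothesis, the dependence on $k$ must be exponential.

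## 1 Introduction

In the *Survivable Network Design Problem* (SNDP), we are given a graph and a connectivity requirement for each pair of vertices. A subgraph is feasible if it joins each pair by the required number of disjoint paths. The inclusion-minimal feasible subgraphs generalize paths, spanning trees and Steiner forests, and listing them is a classic task in network reliability.

Their number $N$ can be exponential, so running times are measured against the output. An algorithm is *output-polynomial* if its total time is polynomial in the input size and $N$. It runs in *incremental polynomial time* if, for every $j$, it finds the first $j$ solutions in time polynomial in the input size and $j$.

For *edge*-connectivity, Nutov [Nut09] gave an incremental polynomial-time algorithm for arbitrary requirements in undirected graphs. For *vertex*-connectivity, his method covers the $k$-connected and the $k$-outconnected spanning subgraphs. In all these cases, the cuts that become violated when one edge is deleted from a solution are closed under uncrossing. With vertex-connectivity demands between arbitrary pairs this closure is lost, because the terminals of one demand can lie in a separator of another.

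**The augmentation problem.** We study arbitrary demand pairs on top of a network that is already $k$-connected.

**Definition 1.1 (VCA).** An instance of *Vertex Connectivity Augmentation* consists of a $k$-connected graph $F$ on $n$ vertices, a set $E$ of non-edges of $F$, called *links*, and a set $\mathcal D$ of *demand pairs* that are non-adjacent in $F$. A set $X\subseteq E$ is *feasible* if every demand pair is joined by $k+1$ internally vertex-disjoint paths in $F+X$. A *minimal augmentation* is an inclusion-minimal feasible set.

Already for $k=1$ this includes the listing of Steiner forests: let $F$ be a star whose center is a new vertex. Adjacent demand pairs can also be allowed (Remark 4.10).

**Results.** Our main result is the following.

**Theorem 1.2 (Main result).** *For every fixed $k$, the minimal augmentations of a VCA instance can be listed in incremental polynomial time.*

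The proof separates the minimum cuts that leave two components from those that leave more. The former give a hitting set problem, which we show has bounded VC-dimension. Each of the latter asks for a path. These constraints can be arranged in a sequence of blocks so that only $O(k)$ links of a solution pass between consecutive blocks.

For edge-connectivity, and for all-pairs demands, the value of $k$ does not affect tractability. For VCA it does.

**Theorem 1.3 (Hardness).** *Suppose that $k$ is part of the input.*

- *Unless $\mathrm P=\mathrm{NP}$, minimal augmentations cannot be listed in output-polynomial time.*
- *Under the Exponential Time Hypothesis, they cannot be listed in total time $2^{o(k)}(n+N)^{O(1)}$.*

**Corollary 1.4.** *Unless $\mathrm P=\mathrm{NP}$, the minimal solutions of undirected vertex-connectivity SNDP cannot be listed in output-polynomial time.*

To our knowledge, no output-polynomial algorithm for VCA was known for general fixed $k$. Our algorithm relies on the $k$-connectivity of $F$. We do not settle vertex-connectivity SNDP with bounded requirements in the absence of such a base graph.

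**Organization of the paper.** Section 1.1 discusses related work, and Section 2 outlines the proofs. Section 3 fixes notation and states the subroutines we use. Section 4 proves Theorem 1.2. Section 5 proves Theorem 1.3 and Corollary 1.4. Section 6 lists open problems.

### 1.1 Related Work

**Listing minimal networks.** Minimal 2-connected spanning subgraphs can be listed in incremental polynomial time by a result of Khachiyan et al. [KBB+06]. Boros et al. [BBE+07] extended this to every fixed connectivity. The closest work to ours is that of Nutov [Nut09], who handled unbounded connectivity by listing minimal edge-covers of suitable intersecting families. Minimal Steiner trees and forests can be listed with linear delay [KKW22]. In directed graphs, listing the minimal arc sets that connect given pairs is NP-hard [KBE+07].

Like several of these works, we use the *supergraph method*, which moves between solutions by deleting an element and repairing the result [KBB+06, CKS08].

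**Minimal transversals.** Whether the minimal transversals of a hypergraph can be listed in output-polynomial time is a long-standing question. Fredman and Khachiyan [FK96] gave a quasi-polynomial algorithm. Mary [Mar24] gave an incremental polynomial-time algorithm for hypergraphs of bounded VC-dimension, which we use as a black box. It does not apply to VCA directly: a single vertex cut with many components yields a constraint for each bipartition of those components, and these constraints have unbounded VC-dimension.

**Vertex cuts and augmentation.** Minimum vertex cuts that leave at least three components are called *shredders*. They were studied by Jordán [Jor95] and by Cheriyan and Thurimella [CT99]. The latter locate shredders through the components left by deleting a system of disjoint paths, as we do in Section 4.2.

Long, Mahabadi and Tarnawski [LMT26] give online and approximation algorithms for minimum-cost VCA. They treat cuts with few components as hitting set constraints and cuts with many components as Steiner-type constraints. We also use a division of this kind, with the threshold at three components.

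Our lower bound uses the reduction of Lando and Nutov [LN09] from directed to undirected connectivity, in the form given for VCA in [LMT26].

## 2 Technical Overview

### 2.1 Repairing a Deleted Link

By the supergraph method, it is enough to solve the following problem. Given a minimal augmentation $X$ and a link $e=uv$ of $X$, list all minimal ways to restore feasibility once $e$ is deleted.

Let $H=F+X-e$. The single link $e$ fixes every violated cut of $H$, so each such cut separates $u$ from $v$. The task is therefore:

> *For every violated cut $S$, the new links must connect $u$ to $v$ after $S$ is deleted.*

We make no use of the way the violated cuts arise from the demands. They may be an arbitrary family of minimum $u$–$v$ cuts.

### 2.2 Plain Cuts and Shredders

Fix $k$ internally disjoint $u$–$v$ paths in $H$. Each violated cut contains one vertex of each path, so it is described by $k$ positions. The side of the cut on which a vertex lies can be read off by comparing these positions with thresholds.

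- A **plain** cut leaves two components, and it asks for one link between them. Because of the threshold description, these constraints have VC-dimension $O(k\log(k+1))$.
- A **shredder** leaves further components, and it asks for a path of links through them. Such a component is adjacent to all $k$ vertices of the cut. As a result, every other violated cut lies entirely before or entirely after the shredder.

The shredders thus form a chain, and they divide the plain cuts into groups. We call each shredder, and each group, a *block*.

### 2.3 Joining the Blocks

The blocks are not independent, since a link can help in many of them. However, at most $2k+2$ links of a minimal repair help on both sides of a given gap between blocks. Roughly, each such link must reach further than all the others along one of the $k$ paths.

We sweep through the blocks and remember the links that cross the current gap. We also remember which of them have not yet been shown to be necessary. This gives polynomially many states. After discarding the states that cannot be completed, a depth-first search lists the repairs without dead ends.

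### 2.4 Hardness

When $k$ is half the number of vertices, minimum vertex cuts can simulate directed cuts. We encode a CNF formula with one link per literal. A set of links is feasible if it meets every clause or contains two complementary literals. Minimal augmentations other than the complementary pairs then exist exactly when the formula is satisfiable.

## 3 Preliminaries

### 3.1 Basic Notation

A set $S$ of vertices *separates* $s$ from $t$ if $s,t\notin S$ and they lie in different components once $S$ is deleted. In a VCA instance, a set $X$ is feasible if and only if no $k$ vertices separate a demand pair $(s,t)$ in $F+X$. If $st\notin X$, this is Menger's theorem. If $st\in X$, the link $st$ together with $k$ disjoint paths in $F$ satisfies the demand. In particular, feasibility can be tested in polynomial time.

A *transversal* of a hypergraph is a set that meets every hyperedge. A set $A$ is *shattered* if each subset of $A$ is the intersection of $A$ with some hyperedge. The *VC-dimension* is the largest size of a shattered set.

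### 3.2 Listing Algorithms

Throughout Sections 3 and 4, $k$ is fixed and polynomials may depend on it. We say that a family is *listed incrementally* if its members are output without repetition and the following holds for every $j\geq1$. Within $\mathrm{poly}(n+j)$ steps, the algorithm has either output $j$ members or output all members and halted. Taking $j=1$ gives a polynomial-time test for emptiness.

**Observation 3.1.** *If each of polynomially many families can be listed incrementally, with a common polynomial bound, then so can their union.*

*Proof.* Run the algorithms one after another and suppress repetitions. As long as fewer than $j$ distinct sets have been output, each algorithm has produced fewer than $j$ sets. ∎

### 3.3 Subroutines

**Theorem 3.2 ([Mar24]).** *For every fixed $d$, the minimal transversals of an explicitly given hypergraph of VC-dimension at most $d$ can be listed in incremental polynomial time.*

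A hypergraph with no hyperedges has the single minimal transversal $\emptyset$. A hypergraph with an empty hyperedge has none.

**Theorem 3.3 ([RT75]).** *The simple paths between two given nodes of a multigraph can be listed with polynomial time between consecutive outputs.*

## 4 The Listing Algorithm

Let $X$ be a minimal augmentation and let $e\in X$. A *repair* of $(X,e)$ is an inclusion-minimal set $Y\subseteq E\setminus X$ such that $(X-e)\cup Y$ is feasible. Most of this section is devoted to the following theorem.

**Theorem 4.1 (Listing repairs).** *For fixed $k$, the repairs of $(X,e)$ can be listed incrementally.*

Section 4.1 derives Theorem 1.2 from it. Sections 4.2 and 4.3 describe the violated cuts. Section 4.4 lists the choices within one block, and Section 4.5 combines them.

### 4.1 From Repairs to Augmentations: Proof of Theorem 1.2

This step is the standard supergraph argument, which we include for completeness. For a feasible set $X'$, let $\mu(X')\subseteq X'$ be the minimal augmentation obtained by greedily deleting links.

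If $E$ is infeasible, there is nothing to list. Otherwise we start by outputting $\mu(E)$. For each set $X$ that has been output, and each $e\in X$, we list the repairs $Y$ of $(X,e)$. For each of them we output $\mu((X-e)\cup Y)$, unless it was output before.

**Completeness.** Let $Z$ be a minimal augmentation, and choose an output set $X$ with $|X\setminus Z|$ as small as possible. Suppose that there is a link $e\in X\setminus Z$. The set $(X-e)\cup(Z\setminus X)$ contains $Z$, so some repair $Y$ of $(X,e)$ is contained in $Z$. Then $X'=\mu((X-e)\cup Y)$ is output, and $X'\setminus Z\subseteq (X\setminus Z)-e$. This contradicts the choice of $X$. Hence $X\subseteq Z$, and $X=Z$ by minimality.

**Running time.** Since a repair $Y$ is minimal, we have $\mu((X-e)\cup Y)\setminus X=Y$. Distinct repairs of $(X,e)$ therefore give distinct minimal augmentations. While fewer than $j$ sets have been output, we have made at most $j|E|$ calls to Theorem 4.1, and each call has produced at most $j$ repairs. The time spent is $\mathrm{poly}(n+j)$. ∎

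### 4.2 Coordinates for the Violated Cuts

Fix $X$ and $e=uv$ for the rest of the section, and let $H=F+X-e$. This graph is $k$-connected. From now on, "link" means an element of $E\setminus X$.

Let $\mathcal S$ be the family of $k$-sets of vertices that separate some demand pair in $H$. We call its members *cuts*. The family can be computed in time $n^{O(k)}$, and it is nonempty because $X$ is minimal. A set $Y$ of links *serves* a cut $S$ if $u$ and $v$ are connected in $(H+Y)-S$.

**Observation 4.2.** *Every $S\in\mathcal S$ separates $u$ from $v$ in $H$. The set $(X-e)\cup Y$ is feasible if and only if $Y$ serves every cut.*

*Proof.* Suppose that $S$ separates the demand pair $(s,t)$ in $H$. It does not separate them in $H+e$, so $e$ joins the component of $s$ in $H-S$ to the component of $t$. This proves the first claim. It also shows that $s$ and $t$ are connected in $(H+Y)-S$ exactly when $u$ and $v$ are. A $k$-set outside $\mathcal S$ separates no demand pair in $H+Y$. ∎

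Fix $k$ internally disjoint $u$–$v$ paths $P_1,\dots,P_k$ in $H$. The *position* of a vertex on $P_i$ is its distance from $u$ along $P_i$. Each cut $S$ consists of exactly one internal vertex of each path. Let $p_i(S)$ be the position of that vertex on $P_i$. We write $S<S'$ if $S\ne S'$ and $p_i(S)\le p_i(S')$ for all $i$.

Let $U_S$ and $V_S$ be the components of $H-S$ that contain $u$ and $v$. Any other component is *floating*, and $\Phi_S$ denotes the union of the floating components. The cut $S$ is *plain* if $\Phi_S=\emptyset$, and a *shredder* otherwise.

Let $P$ be the set of vertices on the paths. For $x\in P$, let $A(x)=\{x\}$. For $x\notin P$, let $A(x)\subseteq P$ be the neighborhood of the component of $H-P$ that contains $x$. Let $a_i(x)$ and $b_i(x)$ be the smallest and the largest position on $P_i$ of a vertex of $A(x)$. If $A(x)$ misses $P_i$, set $a_i(x)=+\infty$ and $b_i(x)=-\infty$.

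**Lemma 4.3.** *Let $S$ be a cut.*

1. *A vertex $x$ lies in $U_S$ if and only if $a_i(x)<p_i(S)$ for some $i$.*
2. *A vertex $x$ lies in $V_S$ if and only if $b_i(x)>p_i(S)$ for some $i$.*
3. *If $x\in\Phi_S$, then $x\notin P$ and $A(x)=S$.*

*Proof.* On each path, the vertices before $S$ lie in $U_S$ and the vertices after $S$ lie in $V_S$. This proves the first two items for $x\in P$, and it shows that $\Phi_S$ is disjoint from $P$.

Now let $x$ lie in a component $\gamma$ of $H-P$. Since $S\subseteq P$, the set $\gamma$ is contained in one component of $H-S$. That component is $U_S$ exactly when $\gamma$ has a neighbor in $P\cap U_S$, and likewise for $V_S$. This proves the first two items.

If $\gamma$ has no neighbor in either set, then $A(x)\subseteq S$. In that case $A(x)$ separates $x$ from $u$, so $|A(x)|\geq k$ by $k$-connectivity. Hence $A(x)=S$. ∎

**Lemma 4.4 (Ordering Lemma).** *Let $S$ and $S'$ be distinct cuts.*

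1. *If $S<S'$, then $U_S\cup\Phi_S\subseteq U_{S'}$ and $V_{S'}\cup\Phi_{S'}\subseteq V_S$.*
2. *If $S$ is a shredder, then $S<S'$ or $S'<S$.*

*Proof.* Let $S<S'$. The inclusion $U_S\subseteq U_{S'}$ follows from Lemma 4.3. If $x\in\Phi_S$, then $a_i(x)=p_i(S)$ for all $i$. Since $p_i(S)<p_i(S')$ for some $i$, we get $x\in U_{S'}$. The second inclusion is symmetric.

For the second item, take $x\in\Phi_S$, so that $a_i(x)=b_i(x)=p_i(S)$ for all $i$. If the cuts were incomparable, we would have $p_i(S)<p_i(S')$ for some $i$ and $p_l(S)>p_l(S')$ for some $l$. Then $x$ would lie in both $U_{S'}$ and $V_{S'}$, which is impossible. ∎

A link is *active* at $S$ if its ends lie in two different components of $H-S$. Only active links affect whether $S$ is served. A plain cut is served exactly when the set contains a link that is active at it.

**Lemma 4.5.** *Consider the hypergraph on the links that has, for each plain cut $S$, the hyperedge consisting of the links active at $S$. Its VC-dimension is $O(k\log(k+1))$.*

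*Proof.* Take a set of $q$ links. Which of them are active at a plain cut $S$ depends only on which of their ends lie in $U_S$ and which lie in $V_S$. By Lemma 4.3, this is determined by the truth values of $a_i(x)<p_i(S)$ and $b_i(x)>p_i(S)$, over all $i$ and all ends $x$.

For a fixed $i$, these are at most $4q$ threshold conditions on the number $p_i(S)$, so they have at most $4q+1$ joint outcomes. The hyperedges thus have at most $(4q+1)^k$ different intersections with our set. If the set is shattered, then $2^q\le(4q+1)^k$. ∎

Deleting hyperedges, or restricting to a subset of the links, does not increase the VC-dimension.

### 4.3 Blocks and Long Links

By Lemma 4.4, the shredders form a chain $T_1<\dots<T_m$, and each plain cut is comparable with each of them. Let $\mathcal S_i$ consist of the plain cuts that are greater than exactly $i$ shredders. The nonempty families in the sequence

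$$\mathcal S_0,\ \{T_1\},\ \mathcal S_1,\ \dots,\ \{T_m\},\ \mathcal S_m$$

are the *blocks* $\mathcal B_1,\dots,\mathcal B_M$. If $S$ lies in an earlier block than $S'$, then $S<S'$.

A link that is active at no cut belongs to no repair, and we discard it. Every other link has a *first* and a *last* block that contains a cut at which it is active. The link is *local* to a block if this block is both its first and its last. Otherwise it is *long*.

For $0\le j\le M$, a link *crosses gap $j$* if its first block has index at most $j$ and its last block has index greater than $j$. No link crosses gap $0$ or gap $M$.

**Lemma 4.6.** *If a link $f$ crosses gap $j$, then its ends can be named $x_f$ and $y_f$ so that*

- *$y_f\in V_S$ for every cut $S$ in $\mathcal B_1,\dots,\mathcal B_j$, and*
- *$x_f\in U_S$ for every cut $S$ in $\mathcal B_{j+1},\dots,\mathcal B_M$.*

*Proof.* Let $f$ be active at a cut $S_0$ before the gap and at a cut $S_1$ after it. Then $f$ has an end $x_f\in U_{S_0}\cup\Phi_{S_0}$ and an end $y_f\in V_{S_1}\cup\Phi_{S_1}$. Both claims follow from Lemma 4.4. The two ends are distinct, because $x_f\in U_{S_1}$ and $y_f\notin U_{S_1}$. ∎

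Suppose that $Y$ serves $S$. A link $f\in Y$ is *critical at $S$* if $Y-f$ does not serve $S$. It is *critical in a block* if it is critical at one of the cuts of that block. The repairs are exactly the sets that serve all cuts and in which every link is critical at some cut.

**Lemma 4.7 (Crossing Lemma).** *At most $2k+2$ links of a repair cross any given gap.*

*Proof.* Fix a repair $Y$ and a gap $j$. Let $Y'$ consist of the links of $Y$ that cross gap $j$ and are critical at some cut before the gap. We show that $|Y'|\le k+1$. The links that are critical at a cut after the gap are bounded symmetrically.

For each $f\in Y'$, choose a cut $S_f$ before the gap at which $f$ is critical. By Lemma 4.6, we have $y_g\in V_{S_f}$ for every $g\in Y'$. If $g\neq f$ and $x_g\in U_{S_f}$, then $g$ alone would serve $S_f$, and $f$ would not be critical there. Hence

$$x_g\notin U_{S_f}\qquad\text{for all distinct } f,g\in Y'. \tag{1}$$

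Since $f$ is active at $S_f$, the end $x_f$ lies in $U_{S_f}$ or in $\Phi_{S_f}$. We count the two kinds of links separately.

*Case $x_f\in U_{S_f}$.* By Lemma 4.3 and (1), there is an index $i$ with

$$a_i(x_f)<p_i(S_f)\le a_i(x_g)\qquad\text{for all } g\in Y'-f.$$

So $f$ is the unique minimizer of $a_i(x_f)$ over $Y'$. At most $k$ links are of this kind.

*Case $x_f\in\Phi_{S_f}$.* Suppose that two links $f$ and $g$ are of this kind. If $S_f\neq S_g$, then these shredders are comparable, say $S_f<S_g$. Lemma 4.4 gives $x_f\in U_{S_g}$, contrary to (1).

So $S_f=S_g=:S$. Contract the components of $H-S$, and take a simple path of links of $Y$ from $U_S$ to $V_S$. Both $f$ and $g$ are critical at $S$, so both lie on this path. But both are incident with its last node $V_S$, a contradiction. At most one link is of this kind. ∎

### 4.4 Listing the Choices Within a Block

Let $\Lambda$ be a set of long links, each crossing gap $j-1$ or gap $j$, and let $Q\subseteq\Lambda$. Define $\mathcal Z_j(\Lambda,Q)$ to be the family of all sets $Z$ of links local to $\mathcal B_j$ such that

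- $\Lambda\cup Z$ serves every cut of $\mathcal B_j$, and
- every link of $Z\cup Q$ is critical in $\mathcal B_j$ with respect to $\Lambda\cup Z$.

**Lemma 4.8.** *If $|\Lambda|\le 4k+4$, then $\mathcal Z_j(\Lambda,Q)$ can be listed incrementally.*

*Proof.* We treat the two kinds of blocks separately.

*A block of plain cuts.* A link is critical at a plain cut exactly when it is the only chosen link that is active there. For each $f\in Q$, guess a cut $S_f\in\mathcal B_j$ at which $f$ is the only active link of $\Lambda$. There are at most $|\mathcal S|^{4k+4}$ guesses.

For a given guess, call a link local to $\mathcal B_j$ *allowed* if it is active at none of the cuts $S_f$. Form a hypergraph on the allowed links. It has one hyperedge for each cut $S\in\mathcal B_j$ that $\Lambda$ does not serve, consisting of the allowed links active at $S$.

The minimal transversals of this hypergraph are exactly the sets $Z\in\mathcal Z_j(\Lambda,Q)$ for which every $f\in Q$ is critical at $S_f$. They can be listed incrementally by Lemma 4.5 and Theorem 3.2. Taking the union over all guesses, by Observation 3.1, gives $\mathcal Z_j(\Lambda,Q)$.

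*A block consisting of a shredder $T$.* Work in the multigraph whose nodes are the components of $H-T$ and whose edges are the links active at $T$. By Lemma 4.6, every edge that comes from $\Lambda$ is incident with $U_T$ or $V_T$. Let $\widetilde U$ and $\widetilde V$ be the sets of nodes reachable from $U_T$ and from $V_T$ using only $\Lambda$. No other node is incident with an edge of $\Lambda$.

If $\widetilde U=\widetilde V$, then $\Lambda$ already serves $T$. The only candidate is $Z=\emptyset$, and we test it directly.

Otherwise, the minimal sets $Z$ for which $\Lambda\cup Z$ serves $T$ are the simple paths of local links that start at a node $\alpha\in\widetilde U$, end at a node $\beta\in\widetilde V$, and have no other node in $\widetilde U\cup\widetilde V$. A link $f\in\Lambda$ is then critical exactly when $\Lambda-f$ fails to connect $U_T$ to $\alpha$, or fails to connect $\beta$ to $V_T$. This depends only on $\alpha$ and $\beta$.

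We try all pairs $(\alpha,\beta)$ that make every link of $Q$ critical, and list the corresponding paths using Theorem 3.3. ∎

### 4.5 Sweeping Through the Blocks: Proof of Theorem 4.1

A *state* at gap $j$ is a pair $(\Gamma,\Delta)$, where $\Gamma$ is a set of at most $2k+2$ links crossing gap $j$ and $\Delta\subseteq\Gamma$. The set $\Delta$ records the links that have not yet been critical. There are polynomially many states. The only state at gap $0$, and the only one at gap $M$, is $(\emptyset,\emptyset)$.

Let $(\Gamma,\Delta)$ be a state at gap $j-1$. Consider a pair $(L,Z)$, where $L$ is a set of long links whose first block is $\mathcal B_j$, and $Z\in\mathcal Z_j(\Gamma\cup L,\emptyset)$. Define

$$\Gamma'=\{f\in\Gamma\cup L: f\text{ crosses gap }j\},$$

$$\Delta'=\{f\in\Delta\cup L: f\text{ is not critical in }\mathcal B_j\text{ with respect to }\Gamma\cup L\cup Z\}.$$

We call $(L,Z)$ a *step* from $(\Gamma,\Delta)$ to $(\Gamma',\Delta')$ if the latter is a state at gap $j$, that is, if $|\Gamma'|\le2k+2$ and $\Delta'\subseteq\Gamma'$. Note that $L\subseteq\Gamma'$, so every step has $|\Gamma\cup L|\le4k+4$.

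**Lemma 4.9.** *The map $(L_j,Z_j)_{j=1}^M\mapsto\bigcup_j(L_j\cup Z_j)$ is a bijection from the sequences of steps leading from gap $0$ to gap $M$ onto the repairs.*

*Proof.* Take such a sequence, let $Y$ be its union, and let $(\Gamma_j,\Delta_j)$ be its state at gap $j$. By induction, $\Gamma_j$ is the set of links of $Y$ that cross gap $j$. So every link of $Y$ that is active at a cut of $\mathcal B_j$ belongs to $\Gamma_{j-1}\cup L_j\cup Z_j$. Hence serving and criticality in $\mathcal B_j$ are the same for this set as for $Y$.

It follows that $Y$ serves all cuts and that each of its local links is critical. Moreover, $\Delta_j$ consists of the long links of $Y$ that have first block among $\mathcal B_1,\dots,\mathcal B_j$ and are critical in none of these blocks. Since $\Delta_M=\emptyset$, every long link is critical as well. Thus $Y$ is a repair.

Conversely, a repair $Y$ determines the sets $L_j$ and $Z_j$. A local link can be critical only in its own block, so $Z_j\in\mathcal Z_j(\Gamma_{j-1}\cup L_j,\emptyset)$. Lemma 4.7 gives $|\Gamma_j|\le2k+2$. Each link of $\Delta_j$ must be critical in a later block, so it crosses gap $j$. Hence $\Delta_j\subseteq\Gamma_j$, and every pair $(L_j,Z_j)$ is a step. ∎

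**Live states.** A state is *live* if some sequence of steps leads from it to gap $M$. If $(\Gamma,\Delta)$ is live and $\Delta_0\subseteq\Delta$, then $(\Gamma,\Delta_0)$ is live, since the same steps can be used.

We claim that the steps from a state $(\Gamma,\Delta)$ at gap $j-1$ to live states form the set

$$\bigcup_{L,\ \Delta^*}\ \{L\}\times\mathcal Z_j\bigl(\Gamma\cup L,\ (\Delta\cup L)\setminus\Delta^*\bigr). \tag{2}$$

The union ranges over all $L$ and $\Delta^*$ for which $(\Gamma',\Delta^*)$ is a live state at gap $j$. Here $\Gamma'$ is determined by $\Gamma$ and $L$ as above.

Indeed, a pair in (2) has $\Delta'\subseteq\Delta^*$, so it is a step to a live state. Conversely, a step to a live state appears in (2) with $\Delta^*=\Delta'$.

The union (2) has polynomially many terms. Once the live states at gap $j$ are known, Lemma 4.8 and Observation 3.1 let us list (2) incrementally and test whether it is empty. We can therefore compute all live states in polynomial time, proceeding from gap $M$ back to gap $0$.

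**The search.** If the state at gap $0$ is not live, there are no repairs. Otherwise, we run a depth-first search over the sequences of steps that use only live states. The children of a search node are generated on demand from (2). At depth $M$ we output the union of the chosen sets. By Lemma 4.9, every repair is output exactly once.

Every search node has an output below it. So while fewer than $i$ repairs have been output, the search has visited at most $(M+1)i$ nodes, and each of them has generated at most $i$ children. The time spent is $\mathrm{poly}(n+i)$. This proves Theorem 4.1, and with it Theorem 1.2. ∎

**Remark 4.10 (Adjacent demand pairs).** A demand pair with $st\in E(F)$ is satisfied exactly when no $k-1$ vertices separate $s$ from $t$ in $F+X-st$. To allow such pairs, subdivide their edges in $H$ before Section 4.2. A violated cut for $(s,t)$ then consists of the subdividing vertex and $k-1$ original vertices.

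Subdividing vertices are not ends of links, so we ignore components that contain no original vertex. Fewer than $k$ vertices and edges cannot disconnect a $k$-connected graph. Hence Lemma 4.3 still holds for original vertices, and the rest of the proof is unchanged.

## 5 Lower Bounds for Unbounded Connectivity

We give a direct reduction from satisfiability. Its first half is a version of the hardness of listing directed path conjunctions [KBE+07]. Its second half is the construction of [LN09, LMT26].

Let $\varphi$ be a CNF formula with variables $x_1,\dots,x_p$ and clauses $C_1,\dots,C_q$, where $q\geq1$. We may assume that no literal occurs in all clauses, as otherwise $\varphi$ is satisfiable.

**The digraph.** For each literal $\ell$, create vertices $\ell^-,\ell^+$ and an *optional* arc $\ell^-\to\ell^+$. For each clause $C_j$, create vertices $s_j,t_j$. Add the following *fixed* arcs:

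- $s_j\to x_i^-$, $\ x_i^+\to\bar x_i^-$ and $\bar x_i^+\to t_j$, for all $i$ and $j$;
- $x_i^+\to t_j$ whenever $x_i\in C_j$;
- $s_j\to\bar x_i^-$ whenever $\bar x_i\in C_j$.

For a set $X$ of literals, let $J_X$ consist of the fixed arcs and the optional arcs of $X$. Every $s_j$–$t_j$ path passes through the literals of a single variable. It follows that $s_j$ reaches $t_j$ in $J_X$ if and only if $X$ contains a literal of $C_j$ or a complementary pair $\{x_i,\bar x_i\}$.

**The VCA instance.** Let $W$ be the vertex set of the digraph, and let $k=|W|=4p+2q$. The graph $F$ has two copies $w',w''$ of each $w\in W$. Its edges are a clique on the first copies, a clique on the second copies, the matching $\{w'w'':w\in W\}$, and an edge $a'b''$ for each fixed arc $a\to b$.

Each optional arc $a\to b$ gives a link $a'b''$, which we identify with its literal. The demand pairs are $(s_j',t_j'')$, and they are non-adjacent in $F$. Deleting fewer than $k$ vertices leaves an edge of the matching intact, so $F$ is $k$-connected.

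**Lemma 5.1.** *Some $k$ vertices separate $s_j'$ from $t_j''$ in $F+X$ if and only if $s_j$ does not reach $t_j$ in $J_X$.*

*Proof.* A set that separates $s_j'$ from $t_j''$ must meet every edge between the two cliques. If it has size $k$, it therefore contains exactly one end of each matching edge. So it has the form

$$S_A=\{w':w\notin A\}\cup\{w'':w\in A\}$$

for a set $A\subseteq W$ with $s_j\in A$ and $t_j\notin A$. Such a set $S_A$ separates the pair exactly when no arc of $J_X$ leaves $A$. A set $A$ with this property exists exactly when $s_j$ does not reach $t_j$. ∎

**Proof of Theorem 1.3.** By Lemma 5.1, a set $X$ is feasible if and only if it meets every clause or contains a complementary pair. No single literal meets every clause, so each of the $p$ complementary pairs is a minimal augmentation.

Any other minimal augmentation contains no complementary pair and meets every clause, so it extends to a satisfying assignment. Conversely, the true literals of a satisfying assignment contain such a minimal augmentation. Thus $N=p$ if and only if $\varphi$ is unsatisfiable.

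Given a listing algorithm, run it for as long as its time bound allows when $N=p$. The formula is unsatisfiable exactly when the algorithm halts within this time after $p$ outputs. An output-polynomial algorithm would therefore give $\mathrm P=\mathrm{NP}$.

An algorithm with total time $2^{o(k)}(n+N)^{O(1)}$ would decide 3-SAT in time $2^{o(p+q)}$. By the Sparsification Lemma [IPZ01], this contradicts the Exponential Time Hypothesis. ∎

**Proof of Corollary 1.4.** Take the instance above. Subdivide each edge $ab$ of $F$ by a new vertex $w_{ab}$, and add the links. Require $k+1$ internally disjoint paths for each demand pair, and two between $w_{ab}$ and $a$ for each edge $ab$ of $F$.

Since $w_{ab}$ has degree two, every solution contains both edges at $w_{ab}$. These edges already meet the new requirements, because $F$ is 2-connected. Subdivision does not change the connectivity between original vertices. So the minimal solutions are in bijection with the minimal augmentations, and Theorem 1.3 applies. ∎

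## 6 Open Questions

1. Can the minimal solutions of vertex-connectivity SNDP be listed in incremental polynomial time when all requirements are bounded by a constant? Without a $k$-connected base graph, one component can be floating for many incomparable cuts, and the Ordering Lemma fails.
2. Can Theorem 1.2 be strengthened to polynomial delay between consecutive outputs?
3. Is there an algorithm for VCA with total time $f(k)\,(n+N)^{O(1)}$? By Theorem 1.3, $f$ cannot be subexponential under the Exponential Time Hypothesis.
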